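\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\KL}{\mathcal{K}}
\newcommand{\Med}{\mathcal{M}}
\newcommand{\rb}{\bar\rho}

\begin{document}
\title{THE $\eps$-ENTROPY OF DIFFUSION:\\ AN EXACT LAW AND THE SYSTEMS THAT OBEY IT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The law $h(\eps)\propto D/\eps^2$ for the $\eps$-entropy of a diffusive motion is central to the debate on chaos and noise. For deterministic systems it has rested on dimensional arguments and numerics. We prove that every stationary, normally diffusing motion satisfies $\limsup_{\eps\to\infty}\eps^2h(\eps)\le 4D/\pi^2$, with a similar formula in any dimension, and we determine exactly when the bound is attained. This happens if and only if the motion is as hard to track as Brownian motion, and if and only if it obeys the central limit theorem in Ornstein's distance. Chaotic diffusive maps, the Lorentz gas, noisy maps and harmonic chains all attain the bound. Normal diffusion with positive entropy fixes neither the constant nor the exponent, and the random wind-tree model never attains the bound.
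\end{abstract}

\noindent PACS 05.45.-a, 05.40.Jc, 89.70.Cf

\medskip
\noindent{\it All these diffusions are normal, but some are more normal than others} (after {\it Animal Farm} by George Orwell)

\section{Introduction}

A particle with diffusion coefficient $D$ needs a time of order $\eps^2/D$ to move by $\eps$. One therefore expects that describing its path with accuracy $\eps$ costs an information per unit time
\begin{equation}\label{law}
h(\eps)\propto D/\eps^2 .
\end{equation}
This law was discussed by Gaspard and Wang \cite{GW}, and its observation for a Brownian particle was presented as evidence of microscopic chaos \cite{G98}. Cecconi, Falcioni and Vulpiani \cite{CFV} objected that four mechanisms can produce it: a chaotic map, a regular map with noise, a linear system with many degrees of freedom, and the wind-tree model \cite{DCB}. Their general thesis identifies complexity with incompressibility and with unpredictability. The theorems behind this identification concern infinite resolution, while the finite-resolution picture, including (\ref{law}), is argued through examples.

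Exact results are available for Gaussian signals \cite{K56}. They cover the Wiener process and the Gaussian random walk \cite{Berger,KGE}. There are also sharp high-resolution formulas, in other norms, for Brownian motion and for stochastic differential equations \cite{DS,Der}. For deterministic diffusion, (\ref{law}) is supported by scaling arguments, by simulations, and by exit-time bounds that differ by a logarithmic factor \cite{CFKOV,Abel,FSV}. To our knowledge no proof of a sharp law has been given for such systems, and no criterion for its validity.

In this paper we give both. Theorem~\ref{main} shows that the Brownian constant is a universal upper bound. It also shows that maximal incompressibility, maximal unpredictability and closeness to Brownian motion are the same property. No mixing, Markov or Gaussian assumption is made. Theorem~\ref{mart} verifies this property for the first three mechanisms above, which thus share the constant as well as the exponent. Theorems~\ref{counter} and~\ref{tree} show where the law fails, and the second of them excludes the fourth mechanism.

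\section{Three points of view}

Let $v_1,v_2,\dots$ be a stationary sequence in $\mathbb R^d$, with zero mean and finite variance. It may come from a deterministic system with an invariant measure, or from a noisy one. Put $x(0)=0$ and $x(t)=v_1+\dots+v_t$ at integer times, and interpolate linearly. We speak of {\it normal diffusion} when
\begin{equation}\label{msd}
\lim_{t\to\infty}\frac{\E[x(t)x(t)^T]}{2t}=D
\end{equation}
with $D$ positive definite. Choose axes in which $2D={\rm diag}(\sigma_1^2,\dots,\sigma_d^2)$, and set
\begin{equation}
S=\sum_i\sigma_i,\qquad \kappa=\frac{2S^2}{\pi^2}=\frac{4}{\pi^2}\big({\rm tr}\sqrt D\big)^2 .
\end{equation}
In one dimension $\kappa=4D/\pi^2$. We write $B$ for Brownian motion with covariance $2Dt$, and $C$ for constants independent of the scales and of the observation time. By (\ref{msd}), for all real $t,s\ge0$ and all $\eta>0$,
\begin{equation}\label{unif}
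\E|x(t+s)-x(t)|^2\le Cs,\qquad
\big|\E(x_i(t+s)-x_i(t))^2-\sigma_i^2s\big|\le\eta s+C_\eta .
\end{equation}

\subsection{Compression: the $\eps$-entropy}

We use the definition of Shannon and Kolmogorov \cite{K56,GW}. A reproduction of a signal $w$ on $[0,L]$ is any process $y$ defined jointly with $w$. It has accuracy $\eps$ in the $p$-th mean if $L^{-1}\int_0^L\E|w-y|^p\,dt\le\eps^p$. For $p=\infty$ we require $\sup_t|w-y|\le\eps$ almost surely. With $I$ the mutual information in natural units,
\begin{equation}\label{hdef}
h_p(w,\eps)=\limsup_{L\to\infty}\frac1L\inf_y I(w;y),
\end{equation}
where $y$ ranges over reproductions of accuracy $\eps$. We abbreviate $h(\eps)=h_2(x,\eps)$.

Brownian scaling gives $h_p(B,\eps)=\kappa_p/\eps^2$, where $\kappa_p=h_p(B,1)$. Berger \cite{Berger} proved that $\kappa_2=2\sigma_1^2/\pi^2$ for $d=1$. Dividing the error optimally among the independent coordinates gives $\kappa_2=\kappa$ for every $d$.

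In \cite{CFV} the $\eps$-entropy is computed from a partition into cells. At a fixed sampling time this also counts every recrossing of a cell boundary, which is why (\ref{law}) appears numerically only as an envelope over sampling times \cite{Abel}. In Section~\ref{sec:maps} we check that the entropy of a grid can be as large as $1/\eps$. Definition (\ref{hdef}) is free of this artifact.

\subsection{Prediction: the tracking error}

Suppose that the position is measured by a noisy instrument,
\begin{equation}
dz=x\,dt+a\,dW ,
\end{equation}
where $W$ is an independent standard Wiener process and $a$ sets the resolution. The best prediction of $x(t)$ from the past record is $\bar x(t)=\E[x(t)\,|\,z(s),\,s\le t]$. It may use full knowledge of the dynamics. Its mean square error is
\begin{equation}
\Err_L(a)=\frac1L\int_0^L\E|x-\bar x|^2dt,\qquad \Err(a)=\limsup_{L\to\infty}\Err_L(a).
\end{equation}
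Duncan's theorem \cite{Duncan} states that, for every signal of finite mean energy independent of $W$,
\begin{equation}\label{duncan}
I(x;z)=L\,\Err_L(a)/(2a^2)\quad\mbox{on }[0,L].
\end{equation}

This already ties prediction to compression at every resolution:
\begin{equation}\label{two}
\Err(a)\le\inf_{\eps>0}\big[\eps^2+2a^2h(\eps)\big]\le2\Err(a).
\end{equation}
For the first inequality take $W$ independent of $(x,y)$. Then $I(x;z)\le I(x;y)+I(x;z|y)$, and (\ref{duncan}) applied conditionally on $y$ bounds the last term by $L\eps^2/2a^2$. For the second use $\bar x$ as a reproduction. Similar uses of the Gaussian channel are known, see e.g.\ \cite{Zadik}. The factor $2$ in (\ref{two}) is too coarse for the exact statements below.

\subsection{Modeling: the distance from Brownian motion}

For an integer $\tau$ write $\delta_jw=w(j\tau)-w((j-1)\tau)$, and define
\begin{equation}\label{rho}
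\rb(\tau)^2=\lim_{N\to\infty}\ \inf\ \frac1{N\tau}\sum_{j=1}^N\E|\delta_jx-\delta_jB|^2 .
\end{equation}
The infimum runs over all joint distributions, or couplings, of $x$ and $B$. By stationarity the infimum of the sum is superadditive in $N$. The limit thus exists and equals the supremum over $N$.

This is the quadratic form of Ornstein's distance \cite{GNS}, applied to the rescaled displacements. The usual invariance principle lets $\tau\to\infty$ at fixed $N$. In (\ref{rho}) the record becomes infinite first.

\subsection{Equivalence of the three descriptions}

\begin{theorem}\label{main}
Every normally diffusing motion satisfies
\begin{equation}\label{bounds}
\limsup_{\eps\to\infty}\eps^2h(\eps)\le\kappa,\qquad
\limsup_{a\to\infty}\Err(a)/a\le S .
\end{equation}
Moreover, the following are equivalent:
\begin{itemize}
\item[\rm(A)] $\eps^2h(\eps)\to\kappa$ as $\eps\to\infty$;
\item[\rm(B)] $\Err(a)/a\to S$ as $a\to\infty$;
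\item[\rm(C)] $\rb(\tau)\to0$ as $\tau\to\infty$.
\end{itemize}
Suppose that they hold and that, for some $q>2$,
\begin{equation}\label{moment}
\E|x(t)|^q\le Ct^{q/2}\qquad(t=1,2,\dots).
\end{equation}
Then $\eps^2h_p(x,\eps)\to\kappa_p\in(0,\infty)$ for every $2\le p\le\infty$.
\end{theorem}

For $d=1$ one has $\kappa_p=c_pD$, with $c_p$ depending only on $p$. So (\ref{law}) holds with a universal constant, and with no logarithmic correction, even when the error is never allowed to exceed $\eps$.

The idea that nearly maximal entropy forces a good coupling goes back to Ornstein \cite{Orn}, and has a Gaussian form due to Talagrand \cite{Tal}. Continuity of the optimal distortion in Ornstein's distance is proved in \cite{GNS} for stationary signals. Here only the increments are stationary, and the errors of a coupling accumulate in the position. Asymptotically optimal filters for signals with independent steps are studied in \cite{Goggin,BG}.

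\section{Derivation of the law}

We prove (\ref{bounds}) and the cycle (A)$\Rightarrow$(B)$\Rightarrow$(C)$\Rightarrow$(A). Below, $o(1)$ denotes a term that vanishes when first $L$, and then the scale, tends to infinity.

\subsection{From the mean square displacement to the spectrum}

Expand $x_i$ on $[0,L]$ in the orthonormal cosine basis, with $e_0=L^{-1/2}$, $e_k=\sqrt{2/L}\cos\omega_kt$ and $\omega_k=\pi k/L$. Call the coefficients $X_{ik}$. For $k\ge1$ put
\[
s_{ik}=\sigma_i^2/\omega_k^2,\qquad r_{ik}=\E X_{ik}^2/s_{ik}.
\]
Brownian motion has $r_{ik}=1$. Any normal diffusion has the same property on average.

\begin{lemma}\label{spec}
Let $g$ be continuous on $[0,\infty)$ except at finitely many points, with $(1+u^2)g(u)$ bounded. As $T\to\infty$ and $L/T\to\infty$,
\[
\frac{\pi T}{L}\sum_{k\ge1}g(T\omega_k)\,r_{ik}\longrightarrow\int_0^\infty g(u)\,du .
\]
\end{lemma}

\begin{proof}
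Let $\tilde x$ be the even $2L$-periodic extension of $x_i$. Parseval's identity gives
\[
\int_{-L}^{L}(\tilde x(t+s)-\tilde x(t))^2dt=4\sum_{k\ge1}(1-\cos\omega_ks)X_{ik}^2 .
\]
Take $s=cT$ with $c>0$ fixed. By (\ref{unif}) the mean of the left side is $2L\sigma_i^2s(1+o(1))$, since the intervals containing a reflection point contribute only $O(s^2)$. Let $\mu$ be the measure with mass $\pi Tr_{ik}/L$ at each point $T\omega_k$. We obtain
\[
\int\frac{1-\cos cu}{u^2}\,\mu(du)\longrightarrow\frac{\pi c}2=\int_0^\infty\frac{1-\cos cu}{u^2}\,du .
\]
Both sides are exponents of characteristic functions of symmetric infinitely divisible laws. When such laws converge, their L\'evy--Khintchine measures converge weakly \cite[\S19]{GK}. Hence $\mu(du)/(1+u^2)\to du/(1+u^2)$ weakly, as finite measures, which is the claim.
\end{proof}

\subsection{The universal bound}

Take finitely many modes with $k\ge1$, and add to each $X_{ik}$ an independent Gaussian noise of variance $\nu_{ik}$. Call the result $Z$. Let $\KL$ be the relative entropy of the law of $Z$ with respect to independent centered Gaussians of variances $s_{ik}+\nu_{ik}$. Averaging the relative entropy of the conditional law of $Z$ given $X$, with respect to the same Gaussians, gives
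\begin{equation}\label{ident}
I(X;Z)+\KL=\frac12\sum_{i,k}\Big[\ln\Big(1+\frac{s_{ik}}{\nu_{ik}}\Big)+\frac{s_{ik}}{s_{ik}+\nu_{ik}}(r_{ik}-1)\Big].
\end{equation}

We now apply to $x$ the reproduction that is optimal for Brownian motion. Fix a large $b$ and put $u=u_{ik}=b\omega_k/\sigma_i$, so that $s_{ik}=b^2/u^2$.
\begin{enumerate}
\item If $u<1$, take $\nu_{ik}=b^2/(1-u^2)$ and reproduce $X_{ik}$ by $(1-u^2)Z_{ik}$. The mean square error is $b^2(u^2r_{ik}+1-u^2)$. The term in (\ref{ident}) is $\ln(1/u)+\frac12(1-u^2)(r_{ik}-1)$.
\item If $u\ge1$, reproduce $X_{ik}$ by zero. The error is $b^2r_{ik}/u^2$.
\item Send $X_{i0}$ with unit Gaussian noise. Since $\E X_{i0}^2\le CL^2$, this costs $O(\ln L)$.
\end{enumerate}
Use Lemma~\ref{spec} with $T=b/\sigma_i$ for the terms containing $r_{ik}$, and Riemann sums for the others. The reproduction $y$ then satisfies
\begin{align}
\frac1L\int_0^L\E|x-y|^2dt&=\frac{2Sb}{\pi}(1+o(1)),\label{dist}\\
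\frac{I(x;y)+\KL_L(b)}{L}&\le\frac{S}{\pi b}(1+o(1)),\label{rate}
\end{align}
where $\KL_L(b)\ge0$ is the relative entropy for the modes of step 1. The product of the right sides tends to $\kappa$. This proves the first bound in (\ref{bounds}).

\subsection{Incompressible implies unpredictable}

Assume (A), fix $\eta>0$, and let $\eps^2=(1+\eta)2Sb/\pi$. For large $b$, (\ref{dist}) and (\ref{rate}) give
\[
\liminf_{L\to\infty}\frac{\KL_L(b)}L\le\frac{S}{\pi b}(1+o(1))-h(\eps)
=\frac{S}{\pi b}\Big(\frac{\eta}{1+\eta}+o(1)\Big).
\]
The left side does not depend on $\eta$, so
\begin{equation}\label{small}
\liminf_{L\to\infty}\KL_L(b)/L=o(1/b).
\end{equation}

Fix $\Lambda>1$ and put $b=a/\Lambda$. The record $z$ determines the variables $Z'_{ik}=\int e_k\,dz_i$, which are the $X_{ik}$ plus independent Gaussian noises of variance $a^2$. Keep only the modes with $0<a\omega_k/\sigma_i\le\sqrt{\Lambda^2-1}$. For these, the variance $\nu_{ik}$ of step 1 is at most $a^2$.

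The law of $Z'$ is therefore obtained from that of $Z$ by dropping some modes and adding more Gaussian noise to the rest. The same operation maps one Gaussian reference law to the other, and it cannot increase relative entropy. So the relative entropy for $Z'$ is at most $\KL_L(b)$. Apply (\ref{ident}) to $Z'$, with Lemma~\ref{spec} at $T=a/\sigma_i$:
\[
\frac{I(x;z)}L\ge\frac{S}{2\pi a}\Big[\int_0^{\sqrt{\Lambda^2-1}}\ln(1+u^{-2})\,du+o(1)\Big]-\frac{\KL_L(b)}L .
\]
The integral tends to $\pi$ as $\Lambda\to\infty$. By (\ref{duncan}) and (\ref{small}), $\liminf_{a\to\infty}\Err(a)/a\ge S$. Together with the upper bound proved next, this is (B).

\subsection{Unpredictable implies Brownian}

Consider the linear filter
\begin{equation}\label{filter}
d\hat x_i=(dz_i-\hat x_i\,dt)/T_i,\qquad T_i=a/\sigma_i,\qquad\hat x(0)=0 .
\end{equation}
With the convention $x(t)=0$ for $t<0$, its error is
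\[
x_i(t)-\hat x_i(t)=\int_0^\infty\frac{e^{-s/T_i}}{T_i}[x_i(t)-x_i(t-s)]\,ds-\sigma_i\int_0^te^{-(t-s)/T_i}dW_i(s).
\]
The two terms are independent, and (\ref{unif}) gives $\E|x(t)-\hat x(t)|^2\le Ca$ for all $t$.

By (\ref{unif}) and polarization, the increments with lags $s,s'\le t$ have covariance $\sigma_i^2\min(s,s')+O(\eta(s+s')+C_\eta)$. As $t\to\infty$, the first term thus has mean square $\sigma_i^2T_i/2+O(\eta T_i+C_\eta)$. The mean square of the second tends to $\sigma_i^2T_i/2$. Since $x-\bar x$ is orthogonal to $\bar x-\hat x$,
\begin{equation}\label{pyth}
\Err_L(a)+\frac1L\int_0^L\E|\bar x-\hat x|^2dt=Sa\,(1+o(1)).
\end{equation}
This proves the second bound in (\ref{bounds}). If (B) holds, it also gives
\[
\varphi(a):=\liminf_{L\to\infty}\frac1L\int_0^L\E|\bar x-\hat x|^2dt=o(a).
\]

The required Brownian motion can now be read off the record itself. By the innovation theorem \cite{LS}, the process $a^{-1}(z(t)-\int_0^t\bar x\,ds)$ is a standard Wiener process for any signal of finite mean energy independent of $W$. Multiply its $i$-th coordinate by $\sigma_i$ and call the result $B$. Then (\ref{filter}) reads $d\hat x_i=dB_i+(\sigma_i/a)(\bar x_i-\hat x_i)dt$, that is,
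\[
x_i(t)-B_i(t)=x_i(t)-\hat x_i(t)+\frac{\sigma_i}a\int_0^t(\bar x_i-\hat x_i)\,ds .
\]
Insert this coupling in (\ref{rho}), use the Cauchy--Schwarz inequality on each interval of length $\tau$, and let $L\to\infty$ along a sequence that realizes $\varphi(a)$. We find
\begin{equation}
\rb(\tau)^2\le C\,\frac a\tau+C\,\frac{\tau\,\varphi(a)}{a^2}.
\end{equation}
The choice $a=\eta\tau$ gives $\limsup_\tau\rb(\tau)^2\le C\eta$ for every $\eta>0$. This is (C).

\subsection{Brownian implies incompressible}

Under (C) the difference $x-B$ may still wander far, but it does so slowly and is cheap to transmit. We use the following bound. If $n$ is an integer random variable with $\E|n|=m$, then for $0<\theta<1$
\begin{equation}\label{int}
H(n)\le\ln(1+m)+m\ln(1+1/m)+\min(m,1)\ln2\le C_\theta\,m^\theta .
\end{equation}
Indeed, the geometric law maximizes the entropy of $|n|$, and the third term pays for the sign.

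\begin{lemma}\label{code}
{\rm(i)} However $w$ and $w'$ are coupled, reproductions of them with accuracies $\eps,\eps'$ and informations $I,I'$ give a reproduction of $w\pm w'$ with accuracy $\eps+\eps'$ and information at most $I+I'$.

{\rm(ii)} Let $w(0)=0$, let $w$ be linear between multiples of $\tau$, and suppose that $N^{-1}\sum_{j\le N}\E|\delta_jw|\le m\eps$. Then $w$ can be reproduced on $[0,N\tau]$ with uniform accuracy $\eps$ and information at most $CN\sqrt m$.
\end{lemma}

\begin{proof}
(i) Generate $y$ from $w$ and $y'$ from $w'$, independently given $(w,w')$. Then $I(w,w';y,y')\le I+I'$. The accuracies add by Minkowski's inequality.

(ii) Let $U$ be independent of $w$ and uniform in $[0,1)^d$. Put $n_j=\lfloor\sqrt d\,w(j\tau)/\eps+U\rfloor$, coordinate by coordinate, so that $n_0=0$. The polygon through the points $\eps n_j/\sqrt d$ has uniform accuracy $\eps$. In each coordinate $\E|n_j-n_{j-1}|\le\sqrt d\,\E|\delta_jw|/\eps$. The information is at most the sum of the entropies of these increments. Apply (\ref{int}) with $\theta=1/2$ and use concavity.
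\end{proof}

Let $w^\tau$ denote the polygon that interpolates $w$ at multiples of $\tau$, and write
\begin{equation}\label{split}
B-x=(B-B^\tau)+(B^\tau-x^\tau)+(x^\tau-x).
\end{equation}
Couple $x$ and $B$ optimally in (\ref{rho}), with $N=\lceil L/\tau\rceil$. The outer terms have mean square at most $C\tau$, and we reproduce them by zero. Lemma~\ref{code}(ii) applies to the middle term, with accuracy $\sqrt\tau$ and $m=\rb(\tau)$. By Lemma~\ref{code}(i), any reproduction of $x$ thus yields one of $B$. Berger's formula gives, for all $\eps$ and $\tau$,
\begin{equation}\label{lower}
h(\eps)\ge\frac{\kappa}{(\eps+C\sqrt\tau)^2}-\frac{C\sqrt{\rb(\tau)}}{\tau}.
\end{equation}
Take $\tau=\lceil\eta^2\eps^2\rceil$. Under (C) we get $\liminf\eps^2h(\eps)\ge\kappa/(1+C\eta)^2$ for every $\eta>0$. This is (A), and the cycle is closed.

\subsection{Other measures of accuracy}

For $p>2$ the outer terms of (\ref{split}) must also be transmitted. Assume (\ref{moment}), let $\tau$ be a power of two, and let $w$ be $x$ or $B$. Build $w-w^\tau$ by successive midpoint displacements. Level $j\ge1$ has $2^{j-1}$ displacements $\zeta$ per interval of length $\tau$, with $\E|\zeta|^q\le C(\tau2^{-j})^{q/2}$. For $x$ the construction stops at unit spacing, and for $B$ it converges uniformly.

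Since $q>2$, we can choose $0<\theta<1$ and $\gamma>0$ with $q\theta(\frac12-\gamma)>1$. In particular $q\theta>2$. Given $K\ge1$, put $b_j=cK\sqrt\tau\,2^{-\gamma j}$, with $c$ fixed by $\sqrt d\sum_jb_j=K\sqrt\tau$. At level $j$, round each coordinate of $\zeta$ toward zero to a multiple $nb_j$. Then $|n|\le|\zeta/b_j|^q$, and (\ref{int}) gives $H(n)\le CK^{-q\theta}2^{-jq\theta(1/2-\gamma)}$. Summing over the levels,
\[
h_\infty(w-w^\tau,K\sqrt\tau)\le CK^{-q\theta}/\tau .
\]
Together with Lemma~\ref{code}, this shows that $\kappa\le\kappa_p\le\kappa_\infty<\infty$. Applied to (\ref{split}), it gives
\[
h_p(x,\eps+3K\sqrt\tau)\le h_p(B,\eps)+\frac C\tau\Big(\sqrt{\rb(\tau)}+K^{-q\theta}\Big),
\]
and the same inequality with $x$ and $B$ exchanged. Let $\tau$ be the largest power of two with $K\sqrt\tau\le\eta\eps$. The last term, multiplied by $\eps^2$, is at most $C\eta^{-2}(K^2\sqrt{\rb(\tau)}+K^{2-q\theta})$. Letting $\eps\to\infty$, then $K\to\infty$, then $\eta\to0$ completes the proof of Theorem~\ref{main}.

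\section{Diffusion in chaotic, noisy and linear systems}

\subsection{A sufficient condition}

Central limit theorems for dynamical systems are often proved by Gordin's martingale approximation \cite{Gordin}. The same hypothesis yields the stronger property (C).

\begin{theorem}\label{mart}
Let $(\xi_t)$ be an ergodic, square integrable martingale difference sequence, in forward or in reversed time, jointly stationary with $(v_t)$. Put $M(t)=\xi_1+\dots+\xi_t$. Suppose that $\E|x(t)-M(t)|^2=o(t)$ and that $2D=\E[\xi_1\xi_1^T]$ is positive definite. Then {\rm(\ref{msd})}, {\rm(A)}, {\rm(B)} and {\rm(C)} hold.
\end{theorem}

\begin{proof}
Equation (\ref{msd}) follows from the orthogonality of the $\xi_t$. Replacing $x$ by $M$ changes $\rb(\tau)$ by at most $(\E|x(\tau)-M(\tau)|^2/\tau)^{1/2}$, which tends to zero. Also, (\ref{rho}) is invariant under time reversal. It is thus enough to prove (C) for a forward martingale, with $(\xi_t)$ extended to negative times.

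Let $P_\tau$ be the conditional law of $M(\tau)/\sqrt\tau$ given $(\xi_t)_{t\le0}$. Under this conditioning the later $\xi_t$ remain martingale differences. By the ergodic theorem, their averaged conditional covariances tend to $2D$, and the conditional Lindeberg condition holds, almost surely. The martingale central limit theorem \cite{HH} gives $P_\tau\to\mathcal N(0,2D)$ weakly, for almost every past.

The second moment of $P_\tau$ is the conditional mean of $\tau^{-1}\sum_{t=1}^\tau|\xi_t|^2$, so it converges in $L^1$ to $2\,{\rm tr}D$. Let $d_\tau^2$ be the least mean square difference in a coupling of $P_\tau$ with $\mathcal N(0,2D)$. Weak convergence and convergence of second moments give $d_\tau\to0$ in probability. The $L^1$ convergence makes $d_\tau^2$ uniformly integrable, so $\E d_\tau^2\to0$.

For $j=1,2,\dots$, condition on the $\xi_t$ with $t\le(j-1)\tau$. Couple $\delta_jM/\sqrt\tau$ optimally with a vector $G_j$ of law $\mathcal N(0,2D)$, using fresh auxiliary randomness. Each $G_j$ has this law given all the earlier variables, so the $G_j$ are independent. They are the rescaled increments of a Brownian motion, and $\rb(\tau)^2\le\E d_\tau^2\to0$.
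\end{proof}

\subsection{Chaotic systems}\label{sec:maps}

The diffusive map of \cite[Sec.~4.3]{CFV} can be written as
\begin{equation}\label{map}
x\longmapsto k+(2+\alpha)(x-k),\qquad k-\tfrac12\le x<k+\tfrac12,\quad k\in\mathbb Z .
\end{equation}
We show that all the conclusions of Theorem~\ref{main} hold for every $\alpha>0$.

Let $f$ be the map reduced modulo one. It has at most one discontinuity on the circle. So the image of an arc either is the whole circle or contains an arc longer by a factor $1+\alpha/2$, and every arc eventually covers the circle. A piecewise smooth expanding map with this covering property has a unique invariant density, which is mixing and bounded away from zero. Its normalized transfer operator $P$ contracts functions of bounded variation and zero mean exponentially \cite{Liv}.

We use this invariant measure. The displacement is $v(y)=(1+\alpha)y$ on $[-\frac12,\frac12)$, and it has zero mean by symmetry. Hence $\chi=\sum_{n\ge1}P^nv$ is bounded, and $\xi=v+\chi-\chi\circ f$ satisfies $P\xi=0$. The $\xi\circ f^t$ are then bounded reversed martingale differences, and $x(t)-M(t)$ is bounded. Burkholder's inequality gives (\ref{moment}).

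If $D$ were zero, then $\xi=0$, and almost every orbit would stay within a fixed distance of its starting point. But the image of the cell centered at $k$ contains a neighborhood of $k+1$, which later expands over the whole next cell. Entire intervals therefore travel arbitrarily far, and $D>0$. We conclude that
\begin{equation}\label{exact}
h(\eps)=\frac{4D}{\pi^2\eps^2}\,(1+o(1)),\qquad\eps\to\infty .
\end{equation}

For example, at $\alpha=1$ the cell index makes independent steps $-1,0,1$ with equal probabilities. Then $D=1/3$ and $\eps^2h(\eps)\to4/(3\pi^2)$. Compare a grid whose boxes consist of $\eps\ge2$ unit cells, observed at every step. The particle spends a fraction $2/\eps$ of the time in the end cells of a box, from which it crosses with probability $1/3$. The entropy of this grid is thus larger than $1/\eps$.

Consider next the planar periodic Lorentz gas with finite horizon, with time counted in collisions. On its Young tower \cite{Young} the displacement is a reversed martingale difference plus a coboundary, with all moments finite \cite{KKM}. The matrix $D$ is positive definite \cite{BS}. Theorem~\ref{mart} and (\ref{moment}) apply, and $\eps^2h(\eps)\to(4/\pi^2)({\rm tr}\sqrt D)^2$.

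\subsection{Noisy maps and harmonic chains}

In the noisy map of \cite{CFV}, a non-chaotic approximation of (\ref{map}) is perturbed by independent uniform noise. The fractional part $y_t$ is a Markov chain with bounded transition density, so it satisfies Doeblin's condition \cite{Doob}. Choose an ergodic invariant measure and subtract the mean drift. On the corresponding ergodic class the equation
\[
\psi(y)-\E[\psi(y_t)\,|\,y_{t-1}=y]=\E[v_t\,|\,y_{t-1}=y]
\]
has a bounded solution. Then $\xi_t=v_t+\psi(y_t)-\psi(y_{t-1})$ is a bounded martingale difference. Whenever $D>0$, (\ref{exact}) follows.

In an infinite harmonic chain at equilibrium \cite{MM}, the displacements $v_t$ of one particle form a stationary Gaussian sequence. Its spectral density $F$ is continuous and positive at zero. Obtain $v$ from white noise with the filter $\sqrt{F(\omega)}$, and $\xi$ from the same noise with the constant filter $\sqrt{F(0)}$. The spectral density of $v-\xi$ is continuous and vanishes at zero. Fej\'er's theorem gives $\E|x(t)-M(t)|^2=o(t)$, and (\ref{exact}) follows again.

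Both examples satisfy (\ref{moment}). At equal $D$, the chaotic map, the noisy map and the chain therefore have the same leading $\eps$-entropy for every $p\ge2$, and the same leading tracking error.

\section{Limitations of the law}

\subsection{Is normal diffusion enough?}

Systems of zero entropy can satisfy the invariance principle \cite{Volny}. One might hope that the invariance principle together with positive entropy implies (\ref{law}). It does not.

\begin{theorem}\label{counter}
Let $D>0$, $0<\vartheta\le1$ and $\gamma\ge0$. There is a stationary sequence of integer steps, with finite positive Kolmogorov--Sinai entropy, that satisfies {\rm(\ref{msd})} and the invariance principle, and for which
\[
\eps^{2+2\gamma}h(\eps)\to c\in(0,\infty).
\]
If $\gamma=0$, then $c=4\vartheta D/\pi^2$.
\end{theorem}

\begin{proof}
In each interval $(\frac1{j+1},\frac1j]$, $j\ge1$, choose a subinterval of relative length $\vartheta j^{-\gamma}$. Put $F=2Dj^\gamma/\vartheta$ there, put $F=0$ on the rest of $(0,\pi]$, and extend $F$ evenly. Let $v$ be Gaussian with covariance $(2\pi)^{-1}\int_{-\pi}^\pi e^{i\omega t}F\,d\omega$.

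We have $\int_0^\omega F=2D\omega+O(\omega^2)$. So $F(u/t)\,du$ converges weakly to $2D\,du$ on bounded intervals, and its mass on $[0,U]$ is at most $CU$. Integrating against the Fej\'er kernel gives (\ref{msd}). For a Gaussian process with stationary increments, this implies the invariance principle.

Put $s(\omega)=F(\omega)/(4\sin^2(\omega/2))$. Kolmogorov's formula \cite{K56} for a stationary Gaussian sequence with spectral density $s$ is
\begin{equation}\label{kolm}
\eps^2=\frac1\pi\int_0^\pi\min(b^2,s)\,d\omega,\qquad h=\frac1{2\pi}\int_0^\pi\ln^+(s/b^2)\,d\omega .
\end{equation}
It also applies to our $x$, up to a bounded change of $\eps$. Indeed, the part of $x$ with frequencies above $\omega_0$ is a stationary sequence minus its initial value, and that value costs no information per unit time. The remaining part has steps that vanish in mean as $\omega_0\to0$. By Lemma~\ref{code}, its cost at fixed accuracy vanishes too. Finally, linear interpolation differs from the step function $x(\lfloor t\rfloor)$ by $O(1)$ in mean square.

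Write $b^2=2D/(\vartheta\omega_c^{2+\gamma})$ and let $\omega_c\to0$. Near zero the support of $F$ has local density $\vartheta\omega^\gamma(1+o(1))$, and on it $s=2D(1+o(1))/(\vartheta\omega^{2+\gamma})$. Up to factors $1+o(1)$, (\ref{kolm}) becomes
\[
\eps^2=\frac{2D}{\pi\omega_c}\,\frac{2+\gamma}{1+\gamma},\qquad
h=\frac{\vartheta(2+\gamma)}{2\pi(1+\gamma)^2}\,\omega_c^{1+\gamma}.
\]
Eliminating $\omega_c$ gives the stated law.

Now replace $x(t)$ at integer times by $\lfloor x(t)+U\rfloor$, with $U$ independent and uniform in $[0,1)$. This bounded change preserves all the asymptotic properties. The new steps are stationary integers of finite variance, so their entropy is finite. It is at least $h(\eps)>0$, because the steps reproduce the path exactly.
\end{proof}

\subsection{The wind-tree model}

A non-chaotic particle among random fixed obstacles could still produce information, by discovering new obstacles. Dettmann and Cohen \cite{DC} argued heuristically that in the plane this source does not contribute, since only about $t/\ln t$ obstacles are met in time $t$. We prove their conclusion for any motion with a Brownian scaling limit.

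Let $\Med$ be a random medium, indexed by the unit cells of the plane. Let $c_t\in\mathbb Z^2$ be the cell occupied at time $t$, with $c_0=0$ and bounded steps. Assume that the pairs formed by the medium seen from $c_t$ and the step $c_{t+1}-c_t$ are a stationary sequence. The entropy for an observer who knows the medium is
\[
h_\Med=\inf_\ell\frac1\ell H(c_1,\dots,c_\ell\,|\,\Med).
\]

\begin{theorem}\label{tree}
If the finite-dimensional distributions of $c_{\lfloor Tt\rfloor}/\sqrt T$ converge to those of a non-degenerate planar Brownian motion, then $H(c_1,\dots,c_n)/n\to h_\Med$.
\end{theorem}

\begin{proof}
We first show that the mean number of visited cells is $o(n)$, following the idea of the recurrence theorem of Conze and Schmidt \cite{Conze,Schmidt}. Extend the walk to negative times, and let $A_t$ be the event that $c_t\ne c_s$ for all $s<t$. By stationarity, the mean number of cells visited up to time $n$ is $nP(A_0)+o(n)$. Different times at which $A_t$ occurs have different cells. So, for $R\ge1$,
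\[
\sum_{t\ge1}P(A_0,\,|c_t|\le R)=\sum_{t\ge1}P(A_{-t},\,|c_{-t}|\le R)\le9R^2 .
\]
Let $Y_R=R^{-2}\#\{1\le t\le KR^2:|c_t|\le R\}$. Then $\E[Y_R\mathbf 1_{A_0}]\le9$. The variable $Y_R$ is bounded by $K$. As $R\to\infty$, its moments converge to those of the time spent by the Brownian motion in the unit disc before time $K$, so it converges in law. That occupation time diverges almost surely as $K\to\infty$. Hence $P(A_0)=0$.

Now fix $\eta>0$. By martingale convergence, there are an integer $\ell$ and a function $Q$ of the medium, with finitely many values, such that $H(c_1,\dots,c_\ell\,|\,Q)\le\ell(h_\Med+\eta)$. Let $Q_j$ be its value on the medium seen from $c_{j\ell}$. Reveal $Q_0$, then the first $\ell$ steps, then $Q_1$, and so on. Each block of steps adds entropy at most $\ell(h_\Med+\eta)$. Since the medium is frozen, $Q_j$ is already known unless $c_{j\ell}$ differs from all the earlier $c_{i\ell}$. By the first part, the $Q_j$ add $o(n)$ in total. Thus $\limsup H(c_1,\dots,c_n)/n\le h_\Med+\eta$. The bound $H(c_1,\dots,c_n)\ge nh_\Med$ holds because conditioning reduces entropy.
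\end{proof}

In the wind-tree model the medium is any translation invariant random array of disjoint, congruent, parallel squares. The particle moves at unit speed along their diagonal directions, and the Liouville measure provides the required stationarity.

Here $h_\Med=0$. To see this, divide the initial cell into boxes of side $\delta=\ell^{-4}$. There are $O(\ell^2)$ corners within reach in time $\ell+1$, and their backward orbits have total length $O(\ell^3)$. The boxes that meet these orbits, or the boundary of an obstacle, have total area $O(\ell^3\delta)$. On every other box, the position at time $t\le\ell$ is a continuous piecewise isometry of the starting point. The medium, the box and the initial direction therefore fix it within $2\delta$. They fix all the cells $c_t$ unless the particle is within $2\delta$ of a cell boundary at an integer time, which has probability $O(\ell\delta)$. The total probability of failure is $O(1/\ell)$, and Fano's inequality gives $H(c_1,\dots,c_\ell\,|\,\Med)=O(\ln\ell)$.

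It follows that {\it no normally diffusing wind-tree model of this kind satisfies} (A). By Theorem~\ref{main}, (A) would imply (C), and hence, by (\ref{unif}), a Brownian limit for the finite-dimensional distributions. The cells reproduce the path with bounded error, so Theorem~\ref{tree} would give $h(\eps)=0$ for large $\eps$. This contradicts (A).

\section{Concluding Remarks}

For normal diffusion, the identification proposed in \cite{CFV} has an exact form at large scales:
\begin{equation}
\mbox{\bf Maximally incompressible}=\mbox{\bf Maximally unpredictable}=\mbox{\bf Brownian},
\end{equation}
where the three terms mean (A), (B) and (C). The sharp law $\eps^2h(\eps)\to4D/\pi^2$ thus says that Brownian motion is a faithful coarse model of arbitrarily long records. It says nothing about Lyapunov exponents, since chaos, noise and an infinite linear system give the same constant. It does distinguish these three from frozen planar disorder without chaos.

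All these statements concern infinite records. They do not remove the practical limits on the amount of data stressed in \cite{CFV,DCB}, and they do not give the constant measured by the Cohen--Procaccia estimator used in \cite{G98}. We have not determined the first correction to (\ref{exact}), or the numerical values of $\kappa_p$ for $p>2$. The proof of Theorem~\ref{tree} uses recurrence, so it leaves open whether frozen disorder can attain the bound in three dimensions.

\begin{thebibliography}{99}

\bibitem{GW} P.~Gaspard and X.-J.~Wang, ``Noise, chaos, and $(\eps,\tau)$-entropy per unit time'', Phys. Rep. {\bf 235} (1993) 291.

\bibitem{G98} P.~Gaspard et al., ``Experimental evidence for microscopic chaos'', Nature {\bf 394} (1998) 865.

\bibitem{CFV} F.~Cecconi, M.~Falcioni and A.~Vulpiani, ``Complexity characterization of dynamical systems through predictability'', Acta Phys. Pol. B {\bf 34} (2003).

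\bibitem{DCB} C.P.~Dettmann, E.G.D.~Cohen and H.~van Beijeren, ``Microscopic chaos from Brownian motion?'', Nature {\bf 401} (1999) 875.

\bibitem{K56} A.N.~Kolmogorov, ``On the Shannon theory of information transmission in the case of continuous signals'', IRE Trans. Inf. Theory {\bf 2} (1956) 102.

\bibitem{Berger} T.~Berger, ``Information rates of Wiener processes'', IEEE Trans. Inf. Theory {\bf 16} (1970) 134.

\bibitem{KGE} A.~Kipnis, A.J.~Goldsmith and Y.C.~Eldar, ``The distortion-rate function of sampled Wiener processes'', arXiv:1608.04679.

\bibitem{DS} S.~Dereich and M.~Scheutzow, ``High-resolution quantization and entropy coding for fractional Brownian motion'', Electron. J. Probab. {\bf 11} (2006) 700.

\bibitem{Der} S.~Dereich, ``The coding complexity of diffusion processes under supremum norm distortion'', Stoch. Proc. Appl. {\bf 118} (2008) 917.

\bibitem{CFKOV} M.~Cencini, M.~Falcioni, E.~Olbrich, H.~Kantz and A.~Vulpiani, ``Chaos or noise: difficulties of a distinction'', Phys. Rev. E {\bf 62} (2000) 427.

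\bibitem{Abel} M.~Abel, L.~Biferale, M.~Cencini, M.~Falcioni, D.~Vergni and A.~Vulpiani, ``Exit-times and $\eps$-entropy for dynamical systems, stochastic processes, and turbulence'', Physica D {\bf 147} (2000) 12.

\bibitem{FSV} G.~Falasco, G.~Saggiorato and A.~Vulpiani, ``About the role of chaos and coarse graining in statistical mechanics'', arXiv:1405.2823.

\bibitem{Duncan} T.E.~Duncan, ``On the calculation of mutual information'', SIAM J. Appl. Math. {\bf 19} (1970) 215.

\bibitem{Zadik} I.~Zadik, ``A Bayesian proof and interpretation of Talagrand's majorizing measure theorem'', arXiv:2605.30321.

\bibitem{GNS} R.M.~Gray, D.L.~Neuhoff and P.C.~Shields, ``A generalization of Ornstein's $\bar d$ distance with applications to information theory'', Ann. Probab. {\bf 3} (1975) 315.

\bibitem{Orn} D.S.~Ornstein, {\it Ergodic theory, randomness, and dynamical systems}, Yale University Press, New Haven (1974).

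\bibitem{Tal} M.~Talagrand, ``Transportation cost for Gaussian and other product measures'', Geom. Funct. Anal. {\bf 6} (1996) 587.

\bibitem{Goggin} E.M.~Goggin, ``Convergence of filters with applications to the Kalman--Bucy case'', IEEE Trans. Inf. Theory {\bf 38} (1992) 1091.

\bibitem{BG} I.~Banerjee and I.~Gurvich, ``Goggin's corrected Kalman filter: guarantees and filtering regimes'', arXiv:2502.14053.

\bibitem{GK} B.V.~Gnedenko and A.N.~Kolmogorov, {\it Limit distributions for sums of independent random variables}, Addison-Wesley (1954).

\bibitem{LS} R.S.~Liptser and A.N.~Shiryaev, {\it Statistics of random processes I}, Springer, New York (1977), Chap.~7.

\bibitem{Gordin} M.I.~Gordin, ``The central limit theorem for stationary processes'', Soviet Math. Dokl. {\bf 10} (1969) 1174.

\bibitem{HH} P.~Hall and C.C.~Heyde, {\it Martingale limit theory and its application}, Academic Press, New York (1980).

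\bibitem{Liv} C.~Liverani, ``Decay of correlations for piecewise expanding maps'', J. Stat. Phys. {\bf 78} (1995) 1111.

\bibitem{Young} L.-S.~Young, ``Statistical properties of dynamical systems with some hyperbolicity'', Ann. Math. {\bf 147} (1998) 585.

\bibitem{KKM} A.~Korepanov, Z.~Kosloff and I.~Melbourne, ``Martingale-coboundary decomposition for families of dynamical systems'', Ann. Inst. H. Poincar\'e C {\bf 35} (2018) 859.

\bibitem{BS} L.A.~Bunimovich and Ya.G.~Sinai, ``Statistical properties of Lorentz gas with periodic configuration of scatterers'', Commun. Math. Phys. {\bf 78} (1981) 479.

\bibitem{Doob} J.L.~Doob, {\it Stochastic processes}, Wiley, New York (1953), Chap.~V.

\bibitem{MM} P.~Mazur and E.~Montroll, ``Poincar\'e cycles, ergodicity, and irreversibility in assemblies of coupled harmonic oscillators'', J. Math. Phys. {\bf 1} (1960) 70.

\bibitem{Volny} D.~Voln\'y, ``Invariance principles and Gaussian approximation for strictly stationary processes'', Trans. Am. Math. Soc. {\bf 351} (1999) 3351.

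\bibitem{DC} C.P.~Dettmann and E.G.D.~Cohen, ``Microscopic chaos and diffusion'', J. Stat. Phys. {\bf 101} (2000) 775.

\bibitem{Conze} J.-P.~Conze, ``Sur un crit\`ere de r\'ecurrence en dimension 2 pour les marches stationnaires, applications'', Erg. Theory Dyn. Syst. {\bf 19} (1999) 1233.

\bibitem{Schmidt} K.~Schmidt, ``On joint recurrence'', C. R. Acad. Sci. Paris I {\bf 327} (1998) 837.

\end{thebibliography}
\end{document}
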